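\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Sm}{{\mathbb S}}
\newcommand{\Hb}{{\mathbf H}}
\newcommand{\Ab}{{\mathbf A}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Universal Strichartz estimates for wave equations with a repulsive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_{tt}-\Delta u+Vu=0$ in $\Rm^d$, $d\geq3$, where $V$ is an arbitrary nonnegative, radially nonincreasing function. We assume no smoothness, no decay rate and no bound at the origin, and $u$ need not be radial. We prove that every non-endpoint finite-energy Strichartz estimate of the free equation holds globally in time, with a constant independent of $V$. More generally, the scale-invariant $L^pL^q$ estimate holds if $p>2$ and $3/p+d/q<d/2$, and it can fail if $3/p+d/q>d/2$. As an application, all finite-energy solutions of the defocusing quintic equation in $\Rm^3$ scatter for a class of potentials containing $|x|^{-\beta}$, $0<\beta<2$.
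\end{abstract}

\section{Introduction}

\subsection{Topic and background}

This paper concerns the decay of solutions to
\begin{equation}\label{wave}
 \partial_t^2u-\Delta u+V(|x|)u=0,\qquad (x,t)\in\Rm^d\times\Rm,
\end{equation}
where $V$ is nonnegative and nonincreasing. The model is the inverse power $|x|^{-\beta}$, which includes the Coulomb potential. Fan and Shen \cite{FS} single out two questions about such equations.
\begin{itemize}
 \item What form do solutions take for large time? They answer this by constructing modified wave operators when $V$ decays like $|x|^{-\beta}$ with $\beta>1/3$.
 \item Which dispersive and Strichartz estimates hold? Nonlinear problems depend on this question, and \cite{FS} does not treat it.
\end{itemize}
We determine the Strichartz estimates that hold for all repulsive potentials, apart from one boundary line of exponents.

\paragraph{Schr\"odinger equations} Estimates for repulsive potentials were studied by Barcel\'o--Ruiz--Vega \cite{BRV}. Goldberg--Vega--Visciglia \cite{GVV} showed that Strichartz estimates can fail for slowly decaying repulsive potentials that are not radial. Mizutani \cite{Mi} proved them for $|x|^{-\beta}$, $0<\beta<2$, and for smooth potentials with symbol bounds and lower bounds of the same order on $V$ and $-x\cdot\nabla V$. Hoshiya--Taira \cite{HT} showed that long-range modified wave operators on the line are in general unbounded on $L^p$, $p\neq2$. One therefore cannot expect to transfer the free estimates through a wave operator.

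\paragraph{Wave equations} The free estimates can be found in \cite{GV,KT}. For potentials in the Kato class see D'Ancona--Pierfelice \cite{DP}. Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST1,BPST2} reached the critical decay $|x|^{-2}$, and Miao--Murphy--Zheng \cite{MMZ} treated the energy-critical equation with an inverse-square potential. These results rest on comparison with the free equation, which is not available for slower decay. We recall a preprint of Shen on the Coulomb wave equation with estimates for radial solutions, which we credit from memory. We know of no published global Strichartz estimate for non-radial waves with $V=|x|^{-\beta}$, $0<\beta<2$. The limiting case of an infinite potential in a ball is covered by the work of Smith--Sogge \cite{SS} on convex obstacles.

\subsection{Main idea}

There are two difficulties. First, $V$ has no regularity, so the usual parametrices do not exist. Second, a repulsive potential can hold a wave for a long time. A downward step almost totally reflects a wave that meets it with small radial velocity. Such a wave bounces many times, as it would inside a convex domain, where the free Strichartz estimates are known to fail \cite{Iv}.

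\paragraph{The main ingredients} We rescale to time frequency one and split the wave according to its local radial frequency $\alpha$ and tangential frequency $\eta$. Put $\mu=V^{1/2}+\alpha$.
\begin{itemize}
 \item A monotone quantity for the radial equation shows, in effect, that the number of bounces is at most $\mu/\alpha$.
 \item During one bounce we use $r$ as the evolution variable. The resulting phase is smooth in the frequency variables, however rough $V$ is. The number $\mu$ acts as a mass and improves the free dispersive bound by the factor $\alpha/\mu$. In three dimensions this exactly pays for the bounces.
 \item In higher dimensions we also need an estimate that survives many bounces. We obtain it from the analyticity of the resolvent in the angular momentum.
\end{itemize}
Several devices are borrowed. The monotone quantity is the classical one used by Kato \cite{Ka}, and complex angular momentum goes back to Regge. Blair \cite{Bl} combined a dyadic decomposition near glancing with local energy bounds outside convex obstacles. Summing short-time estimates by local energy decay follows Staffilani--Tataru \cite{ST}. The last section uses the inward/outward energy method of \cite{Sh,FS}.

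\subsection{Assumptions and notations}

\begin{definition}
A potential is repulsive if it has the form $V(|x|)$ with $V:(0,\infty)\to[0,\infty)$ nonincreasing. A pair $(p,q)$ is admissible if
\[
 2<p\leq\infty,\qquad 2<q<\infty,\qquad \frac3p+\frac dq<\frac d2.
\]
\end{definition}

The operator $\Hb=-\Delta+V$ is defined by its closed form on $\{u\in H^1:V^{1/2}u\in L^2\}$. The completion of this space in the norm $\|\Hb^{1/2}u\|_2$ is denoted by $\dot{\mathcal H}^1_V$. We write $L^pL^q=L^p(\Rm_t;L^q(\Rm^d))$, $B_R=\{|x|<R\}$, and
\[
 \delta=1-\frac2q,\qquad s=\frac d2-\frac dq-\frac1p.
\]
In Sections 2--5, implicit constants depend only on $d$, the exponents and fixed cut-off functions. They never depend on $V$.

\subsection{Main results}

\begin{theorem}[Universal Strichartz estimates]\label{main}
Let $d\geq3$ and let $(p,q)$ be admissible. There is a constant $C=C(d,p,q)$ such that, for every repulsive potential and every $f\in D(\Hb^{s/2})$,
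\begin{equation}\label{str}
 \big\|e^{-it\sqrt\Hb}f\big\|_{L^pL^q}\leq C\|\Hb^{s/2}f\|_{2}.
\end{equation}
\end{theorem}

If $s=1$, admissibility reduces to $p>2$. Duhamel's formula and Minkowski's inequality then give all the non-endpoint finite-energy estimates of the free equation.

\begin{corollary}[Finite-energy estimates]\label{energy}
Let $d\geq3$, $p>2$ and $1/p+d/q=d/2-1$. For every repulsive potential, solutions of $u_{tt}+\Hb u=F$ satisfy
\[
 \|u\|_{L^pL^q}\leq C(d,p)\Big(\|u(0)\|_{\dot{\mathcal H}^1_V}+\|u_t(0)\|_2+\|F\|_{L^1L^2}\Big).
\]
\end{corollary}

\begin{theorem}[Sharpness]\label{sharp}
Let $d\geq3$, $0<\beta<2$, $2\leq p,q\leq\infty$ and $3/p+d/q>d/2$. There is a smooth radial potential with $0<V\leq\langle x\rangle^{-\beta}$ and $V'(r)<0$ for $r>0$, for which \eqref{str} fails with every constant $C$, even for radial $f$.
\end{theorem}

\begin{remark}
For $d=3$ the admissible range is $1/p+1/q<1/2$, the free range without its boundary line. For $d\geq4$ it is strictly smaller than the free range $2/p+(d-1)/q\leq(d-1)/2$, so repulsive potentials can destroy some free estimates. We do not decide the line $3/p+d/q=d/2$. It contains the $L^4_{t,x}$ estimate for $d=3$ and the finite-energy endpoint $p=2$ for $d\geq4$. Since $V+1$ is repulsive whenever $V$ is, Theorem \ref{main} also applies to Klein--Gordon equations.
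\end{remark}

\begin{theorem}[Energy-critical scattering]\label{nlw}
Let $d=3$ and let $V\in\mathcal C^1(0,\infty)$ be repulsive. Assume that $V(r)\lesssim r^{-\kappa}$ near zero for some $\kappa<2$, and that
\begin{equation}\label{mild}
 \int_1^\infty\min\Big\{\frac{|V'(r)|}{V(r)},\frac1r\Big\}\dd r=\infty,
\end{equation}
where the quotient is read as $+\infty$ if $V(r)=0$. For all real data in $\dot{\mathcal H}^1_V\times L^2$, the equation $u_{tt}+\Hb u+u^5=0$ has a unique global finite-energy solution in $L^5_{\rm loc}L^{10}$. Moreover, there are solutions $u^\pm$ of \eqref{wave} with
\[
 \lim_{t\to\pm\infty}\|(u-u^\pm,u_t-u^\pm_t)(t)\|_{\dot{\mathcal H}^1_V\times L^2}=0.
\]
\end{theorem}

\begin{remark}
The theorem applies to $|x|^{-\beta}$ for all $0<\beta<2$. If $\beta>1/3$, the modified wave operator of \cite{FS} describes $u^+$. Hence every finite-energy nonlinear solution is asymptotic in $\dot H^1\times L^2$ to the explicit modified free evolution of that paper.
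\end{remark}

\subsection{The structure of this work}

Section 2 reduces Theorem \ref{main} to unit frequency and estimates the radial wave functions. Section 3 contains two dispersive estimates on the sphere. In Section 4 we bound the part of a solution with given radial and tangential frequencies, and in Section 5 we add up the parts. Sections 6 and 7 prove Theorems \ref{sharp} and \ref{nlw}.

\section{Estimates of wave functions}

\subsection{Reduction to unit frequency}

\begin{proposition}\label{unit}
Let $(p,q)$ be admissible and let $V\in\mathcal C_0^\infty([0,\infty))$ be repulsive. If $f=1_{[1,2]}(\sqrt\Hb)f$, then $\|e^{-it\sqrt\Hb}f\|_{L^pL^q}\lesssim\|f\|_2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{unit}]
Fix $\chi\in\mathcal C_0^\infty(0,\infty)$ with $\sum_j\chi(2^{-j}\cdot)=1$. The class of potentials in the proposition is invariant under $V\mapsto\sigma^2V(\sigma\cdot)$. Therefore
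\begin{equation}\label{dyadic}
 \big\|e^{-it\sqrt\Hb}\chi(2^{-j}\sqrt\Hb)f\big\|_{L^pL^q}\lesssim2^{js}\|f\|_2.
\end{equation}
By Fatou's lemma this estimate passes to strong resolvent limits. A bounded repulsive potential of compact support is a bounded almost everywhere limit of smooth ones. A general one is the increasing limit of $\min\{V,n\}1_{B_n}$, and monotone convergence of forms \cite{RS} applies. So \eqref{dyadic} holds for all repulsive potentials.

Let $u_j$ be the function on the left of \eqref{dyadic}, and let $f_j$ be the spectral projection of $f$ onto the support of $\chi(2^{-j}\cdot)$. Choose $\epsilon>0$ so that $1/q_\pm=1/q\pm\epsilon/d$ define admissible pairs $(p,q_\pm)$. Put $b_j(t)=\max_\pm2^{\pm j\epsilon}\|u_j(t)\|_{q_\pm}$. Then $\|b_j\|_{L^p}\lesssim2^{js}\|f_j\|_2$. Since $L^q=(L^{q_+},L^{q_-})_{1/2,q}$, the $J$-method of real interpolation \cite[Chapter 3]{BL} gives
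\[
 \Big\|\sum_ju_j(t)\Big\|_q\lesssim\|b_j(t)\|_{\ell^q}\leq\|b_j(t)\|_{\ell^2}.
\]
Take the $L^p_t$ norm, and use $p\geq2$ and $\ker\Hb=\{0\}$.
\end{proof}

Until the end of Section 5, $V$ is as in Proposition \ref{unit}.

\subsection{A monotone quantity}

We label spherical harmonics of degree $n$ by $\nu=n+(d-2)/2$ and put $\lambda=\nu^2-1/4\geq0$. For $\omega\in[1,2]$ let $\psi(r)=\psi(r;\omega,\nu)$ solve
\[
 \psi''+K\psi=0,\qquad K(r)=\omega^2-V(r)-\frac\lambda{r^2},
\]
with $\psi$ asymptotic to a positive multiple of $r^{\nu+1/2}$ at zero. We normalize it so that
\[
 \Ec(r):=K\psi^2+(\psi')^2\to\omega^2\qquad(r\to\infty).
\]
By the usual eigenfunction expansion, the solutions in Proposition \ref{unit} are the functions
\[
 u[g]=r^{-\frac{d-1}2}w[g],\qquad w[g](t,r,\theta)=\sum_\nu\int_1^2e^{-i\omega t}\psi(r;\omega,\nu)\,g(\omega,\nu,\theta)\dd\omega.
\]
Here $g(\omega,\nu,\cdot)$ is a spherical harmonic with label $\nu$, and
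\[
 \|g\|^2:=\sum_\nu\int_1^2\|g(\omega,\nu,\cdot)\|_{L^2(\Sm^{d-1})}^2\dd\omega\simeq\|u[g](t)\|_2^2.
\]
We call $g$ the data. The function $K$ is nondecreasing. Let $r_*=\inf\{r:K(r)\geq0\}$ be the turning point.

\begin{lemma}\label{ode}
The following statements hold.
\begin{itemize}
 \item[(a)] $\Ec$ is nondecreasing, $0\leq\Ec\leq4$, and $\lambda\int_0^\infty r^{-3}\psi^2\dd r\leq2$.
 \item[(b)] $|\psi'|\leq2$, $|\psi|\leq2r$, and $|K|\psi^2+(\psi')^2\leq2\Ec(\max\{r,r_*\})$.
 \item[(c)] For $r<r_*$, $\psi$ is positive and convex, $\psi'\geq|K|^{1/2}\psi$, and
 \[
  \int_0^r\big((\psi')^2+|K|\psi^2\big)\leq4|K(r)|^{-1/2}.
 \]
 \item[(d)] If $\nu\geq1$ and $r\geq r_*$, then $\Ec(r)\lesssim(K(r)+V(r))^{1/2}+\nu^{-1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Ec'=K'\psi^2\geq2\lambda r^{-3}\psi^2$ and $\Ec(0^+)\geq0$, which gives (a). Below $r_*$ we have $\psi''=|K|\psi$, so $\psi$ and $\psi'$ are positive and increasing. There $\Ec\geq0$ gives $|K|\psi^2\leq(\psi')^2\leq\psi'(r_*)^2=\Ec(r_*)$. This proves (b). It also proves (c), because the integral in (c) equals $\psi(r)\psi'(r)$.

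For (d), put $P=K+V=\omega^2-\lambda/r^2$ and $\sigma^2=2P(r)+C_0\nu^{-2/3}$, where $C_0$ is large. By (a) we may assume $\sigma^2\leq1/2$. Choose $r_1>r$ with $P(r_1)=\sigma^2$, so that $r_1\simeq\nu$. On $[r_1,\infty)$ we have $V\leq V(r)\leq P(r)\leq P/2$, and hence $P/2\leq K\leq P$.

The function $h=P'/(2P^{3/2})$ is positive and decreasing there. Since $h(r_1)\lesssim\nu^{-1}\sigma^{-3}$, we can choose $C_0$ so that $h\leq1/4$. Set
\[
 G=P^{-1/2}\Ec+h\psi\psi'.
\]
As $|\psi\psi'|\leq P^{-1/2}\Ec$, we have $G\simeq P^{-1/2}\Ec$. A computation gives
\[
 G'=\big(K'P^{-1/2}-2hK\big)\psi^2+h'\psi\psi'\geq-2|h'|G,
\]
because $2hK\leq P'P^{-1/2}\leq K'P^{-1/2}$. Thus $G(r_1)\lesssim G(\infty)=\omega$, and $\Ec(r)\leq\Ec(r_1)\lesssim\sigma$.
\end{proof}

\subsection{Auxiliary estimates}

We use three forms of Bernstein's inequality. First, a Banach-valued function of $t$ with frequencies in $[1,2]$ has its $L^p_t$ norm bounded by its $L^2_t$ norm. Next, let $I\subset[R,2R]$ be an interval of length at least $1/\alpha$, and put $Y=L^q_\theta(\Sm^{d-1};L^2_r(I))$. The one-dimensional Sobolev inequality gives, for $j=1,2$,
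\begin{equation}\label{bern1}
 \|r^{-\frac{d-1}2}w\|^2_{L^q(|x|\in I)}\lesssim R^{-(d-1)\delta}\alpha^\delta\big(\|w\|_Y^2+\alpha^{-2j}\|\partial_r^jw\|_Y^2\big).
\end{equation}
Finally, if $w$ contains only harmonics with $\nu\lesssim\ell$, then
\begin{equation}\label{bern2}
 \|w\|_Y^2\lesssim\ell^{(d-1)\delta}\|w\|^2_{L^2(I\times\Sm^{d-1})}.
\end{equation}

For a linear operator acting on data, $\Nc(p,\delta)$ denotes the square of its norm into $L^pL^q$. By H\"older's inequality it is log-convex in $(1/p,\delta)$.

\begin{lemma}\label{interp}
Let $0<a\lesssim1$. Suppose that $\Nc(p,\delta)\lesssim1$ for $2<p<\infty$ and $3/d\leq\delta\leq1$, and that $\Nc(\infty,\delta)\lesssim a^\delta$ for $0\leq\delta\leq1$. Then for each admissible pair there is $\epsilon=\epsilon(d,p,q)>0$ with $\Nc(p,\delta)\lesssim a^\epsilon$.
\end{lemma}

\begin{proof}
Admissibility gives $6/p<d\delta$. Choose $p_0\in(2,p)$ so that $\sigma=p_0/p$ satisfies $3\sigma/d<\delta$. Then $\delta=\sigma\delta_0+(1-\sigma)\delta_1$ for some $\delta_0\in[3/d,1]$ and $\delta_1\in(0,1]$. Interpolate between $(p_0,\delta_0)$ and $(\infty,\delta_1)$.
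\end{proof}

The next lemma is a form of the Christ--Kiselev theorem \cite{CK}.

\begin{lemma}\label{ck}
Let $p,q>2$, and let $T$ be a bounded linear map from data to $L^pL^q$. Let $\rho(\omega,\nu)$ be measurable with finitely many values. Then $g\mapsto T(g1_{\rho\leq|x|})(t,x)$ has norm $\lesssim\|T\|$.
\end{lemma}

\begin{proof}
Let $\|g\|=1$ and order the points $(\omega,\nu)$ lexicographically by $(\rho,\nu,\omega)$. For each $j\geq0$, split them into $2^j$ consecutive sets $\Omega_{jk}$ with $\|g1_{\Omega_{jk}}\|^2=2^{-j}$. Up to a null set for $|g|^2$, an initial segment is a disjoint union of at most one $\Omega_{jk}$ for each $j$. With $\sigma=\min\{p,q\}>2$, the function in question is therefore bounded by $\sum_j(\sum_k|T(g1_{\Omega_{jk}})|^\sigma)^{1/\sigma}$. The norm of this sum is at most $\|T\|\sum_j2^{j(1/\sigma-1/2)}$.
\end{proof}

\section{Dispersion on the sphere}

Let $Z_\nu(\gamma)$ be the kernel of the projection onto harmonics with label $\nu$, evaluated at two points at distance $\gamma$. We cover $\Sm^{d-1}$ by finitely many caps of diameter one and estimate norms on each cap. So only $0\leq\gamma\leq1$ will occur.

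The Dirichlet--Mehler formula \cite[(18.10.1)]{DLMF} can be written as
\begin{equation}\label{mehler}
 Z_\nu(\gamma)=D(\nu)\int_{-1}^1e^{i\nu\gamma\sigma}(1-\sigma^2)^{\frac{d-4}2}\varpi(\gamma,\sigma)\dd\sigma,
\end{equation}
where $D$ is a polynomial of degree $d-2$ and $\varpi$ is smooth on $[0,1]\times[-1,1]$. Separating the two endpoints gives the standard expansion
\begin{equation}\label{zonal}
 Z_\nu(\gamma)=\sum_\pm e^{\pm i\nu\gamma}z_\pm(\nu,\gamma),\qquad|\partial_\nu^jz_\pm|\lesssim_j\nu^{d-2-j}(1+\nu\gamma)^{-\frac{d-2}2}.
\end{equation}

\subsection{Scalar phases}

\begin{lemma}\label{scalar}
Let $\ell\geq1$ and let $a$ be smooth and supported in a subinterval of $[1/2,4]$. On this subinterval let $\phi$ be real, with
\[
 |\phi'|\simeq T,\qquad|\phi^{(j)}|\lesssim_jT\ \ (j\geq2),\qquad|\phi''|\gtrsim T_1\geq0.
\]
There are $c_1>0$ and $N_0=N_0(d)$ such that, if $T\leq c_1\ell$, then
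\[
 \Big|\sum_\nu a(\nu/\ell)e^{i\phi(\nu/\ell)}Z_\nu(\gamma)\Big|\lesssim\|a\|_{\mathcal C^{N_0}}\,\ell^{d-1}(1+T)^{-\frac{d-2}2}(1+T_1)^{-\frac12}.
\]
\end{lemma}

\begin{proof}
We may assume $T\geq1$. If $\ell\gamma\leq cT$ with $c$ small, insert \eqref{mehler} and apply Poisson summation. The resulting integrals in $y=\nu/\ell$ have phases $\phi(y)+\ell y(\gamma\sigma+2\pi j)$, $j\in\mathbb Z$. Their derivatives are $\gtrsim T+\ell|j|$ in absolute value. Integration by parts bounds the sum by $\ell^{d-1}T^{-d}\|a\|_{\mathcal C^{N_0}}$.

If $\ell\gamma\geq cT$, use \eqref{zonal}, which supplies the factor $T^{-(d-2)/2}$. After Poisson summation the terms $j\neq0$ are again nonstationary, with derivative $\gtrsim\ell|j|$. For $j=0$, van der Corput's lemma supplies $(1+T_1)^{-1/2}$.
\end{proof}

\subsection{Complex angular momentum}

Let $\ell\geq1$, $\eta=\ell/R\leq8$, $\kappa=\eta^2/1000$ and $\omega_0\in[1,2]$. Let $\Ab_\nu$ be the operator $-\partial_r^2+V+\lambda/r^2$ on $J=[R/2,4R]$ with Dirichlet conditions. Fix $b_1\in\mathcal C_0^\infty(-4,4)$ and $b_2\in\mathcal C_0^\infty(1/2,4)$, and put
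\[
 U_\nu(t)=b_1\Big(\frac{\sqrt{\Ab_\nu}-\omega_0}\kappa\Big)\,b_2(\nu/\ell)\,e^{-it\sqrt{\Ab_\nu}}.
\]

\begin{lemma}\label{operator}
There is $c_2>0$ such that, for $|t|\leq c_2R/\eta$,
\[
 \Big\|\sum_\nu Z_\nu(\gamma)U_\nu(t)\Big\|_{L^2(J)\to L^2(J)}\lesssim\ell^{d-1}(1+\eta^2|t|)^{-\frac{d-2}2}.
\]
\end{lemma}

\begin{proof}
If $\ell\gamma\geq c\eta^2|t|$, this follows from \eqref{zonal}. Otherwise, by \eqref{mehler} and Poisson summation, it suffices to bound $\sum_j\|L(t,\vartheta+2\pi j)\|$ for $|\vartheta|\leq\gamma$, where
\[
 L(t,\vartheta)=\int D(\nu)e^{i\nu\vartheta}U_\nu(t)\dd\nu.
\]
Put $\xi=(\kappa t,\ell\vartheta)$. We claim that there is a constant $C$ such that, for every $N$,
\begin{equation}\label{cone}
 \|L(t,\vartheta)\|\lesssim_N\ell^{d-1}(1+|\xi|)^{-N}\qquad\hbox{unless }C^{-1}\leq\xi_2/\xi_1\leq C.
\end{equation}
Since $\eta^2|t|\leq c_2\ell$, none of the points $(t,\vartheta+2\pi j)$ is exceptional when $c$ and $c_2$ are small. So the claim proves the lemma.

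Write $\omega=\omega_0+\kappa x$ and $\nu=\ell y$. By Stone's formula, $\ell^{1-d}e^{it\omega_0}L$ is the limit as $\epsilon\to0^+$ of the difference of the two integrals
\[
 \int aF_\pm\dd x\dd y,\qquad F_\pm=e^{-i\xi_1x+i\xi_2y}\,\kappa\,(\Ab_\nu-\omega^2\mp i\epsilon)^{-1}.
\]
Here $a(x,y)$ lies in a bounded subset of $\mathcal C_0^\infty(\Rm^2)$.

For a unit vector $e$, move $(x,y)$ to $(x,y)+i\sigma v$, where $v=(e_1,-e_2)$ and $0<\sigma\leq1$. The exponential then has modulus $e^{\sigma e\cdot\xi}$. The imaginary part of $\Ab_\nu-\omega^2$ is multiplication by
\[
 -2\sigma\kappa\;e\cdot\Big(\omega_0+\kappa x,\ \frac{\ell^2y}{\kappa r^2}\Big).
\]
For $(x,y)$ near the support of $a$ and $r\in J$, the vector in parentheses lies in a fixed closed rectangle $\Gamma$ inside the open first quadrant.

Let $C$ be large and let $\xi$ be non-exceptional. Then both $\xi$ and $-\xi$ make an angle $\gtrsim1$ with the cone over $\Gamma$. For each sign we can therefore choose $e$ so that
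\[
 \pm\,e\cdot\zeta\gtrsim1\quad(\zeta\in\Gamma),\qquad e\cdot\xi\leq-c|\xi|.
\]
Hence $F_\pm$ continues holomorphically in the direction $v$, with $\|F_\pm\|\lesssim\sigma^{-1}e^{-c\sigma|\xi|}$ uniformly in $\epsilon$.

Put $a_N=\sum_{j\leq N}(i\sigma\partial_v)^ja/j!$. Integration by parts gives
\[
 \frac{\rm d}{{\rm d}\sigma}\int a_N\,F_\pm(\cdot+i\sigma v)=-\frac{\sigma^N}{N!}\int\big((i\partial_v)^{N+1}a\big)F_\pm(\cdot+i\sigma v).
\]
Integrating over $0<\sigma<1$, we obtain $\|\int aF_\pm\|\lesssim e^{-c|\xi|}+\int_0^1\sigma^{N-1}e^{-c\sigma|\xi|}\dd\sigma$. This proves \eqref{cone}.
\end{proof}

\section{Estimates in a spherical shell}

Fix a large dyadic number $\ell_0$. In this section $R,\ell\geq\ell_0$ are dyadic, $\eta=\ell/R\leq8$, and the data are supported in $\ell\leq\nu<2\ell$.

\subsection{Decomposition by radial frequency}

Let $\alpha\leq2$ be dyadic. A \emph{cell} is a dyadic subinterval of $[R,2R)$ of length $1/\alpha$. Its \emph{parent} is the dyadic interval of twice that length containing it. Let $S_\alpha=S_\alpha(\omega,\nu)$ be the union of the cells on which $|K|\leq\alpha^2$. This is an interval, possibly empty, and $S_{\alpha/2}\subset S_\alpha$.

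On $[R,2R]$ we have $K'\simeq|V'|+\eta^2/R$. Hence $S_\alpha$ is empty unless
\begin{equation}\label{airy}
 \alpha\gtrsim\eta\ell^{-1/3},\qquad\hbox{that is,}\qquad\alpha R\gtrsim\ell^{2/3}.
\end{equation}
We consider only such $\alpha$, and we choose $\ell_0$ so that $\alpha R\geq4$.

We now partition $[R,2R)$ in a way that does not depend on $(\omega,\nu)$. Put
\[
 \Lambda(r)=V(r)+(\eta^2+\alpha^2)(2-r/R),\qquad\hbox{so that}\qquad K'\lesssim|\Lambda'|\lesssim K'+\alpha^2/R.
\]
Let $c_0$ be a small constant, to be fixed in the proof of Proposition \ref{shell}. Mark a cell if $\Lambda$ takes a value in $c_0\alpha^2\mathbb Z$ on its parent. The \emph{windows} are the marked cells and the connected components of the remaining set. An unmarked window $I$ is a union of parents, and
\begin{equation}\label{osc}
 \int_I|\Lambda'|\leq c_0\alpha^2,\qquad|I|\leq\frac{c_0R\alpha^2}{\eta^2+\alpha^2}.
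\end{equation}

Let $\Omega_I$ be the set of $(\omega,\nu)$ for which the window $I$ meets $S_\alpha\setminus S_{\alpha/2}$. The oscillation of $\Lambda$ on $S_\alpha$ is $O(\alpha^2)$. Therefore, for fixed $R,\ell,\alpha$,
\begin{equation}\label{overlap}
 \sum_I1_{\Omega_I}\lesssim1.
\end{equation}
Fix a window $I=[r_0,r_1)$ with $\Omega_I\neq\emptyset$, and put $m=V(r_0)^{1/2}$ and $\mu=m+\alpha$.

\begin{lemma}\label{window}
We have $\max\{\mu,\eta\}\simeq1$. For $(\omega,\nu)\in\Omega_I$ and $r\in I$,
\begin{equation}\label{size}
 |K|\leq2\alpha^2,\qquad\alpha|\psi|+|\psi'|\lesssim\mu^{1/2}.
\end{equation}
If $I$ is unmarked, then either $K\geq\alpha^2/8$ on $I$ or $K\leq-\alpha^2/8$ on $I$. In the second case the bound $\mu^{1/2}$ improves to $\mu^{1/2}e^{-c\alpha(r_1-r)}$.
\end{lemma}

\begin{proof}
One cell of $I$ satisfies $|K|\leq\alpha^2$, while its parent contains a point where $|K|>\alpha^2/4$. If $I$ is unmarked, \eqref{osc} gives $\alpha^2/8\leq|K|\leq2\alpha^2$ on $I$, and we put $I^*=I$. If $I$ is marked, let $I^*\supset I$ be the part of its closed parent where $|K|\leq\alpha^2$. This is an interval of length at most $2/\alpha$ containing a point where $|K|\geq\alpha^2/4$.

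The oscillation of $V$ is at most that of $K$, so $V\lesssim\mu^2$ on $I^*$. The identity $\omega^2=K+V+\lambda/r^2$ at $r_0$ gives $\max\{\mu,\eta\}\simeq1$. Together with \eqref{airy}, this shows $\mu\gtrsim\ell^{-1/3}$.

For $r\in I^*$, the value of $K+V$ at $\max\{r,r_*\}$ is at most $2\alpha^2+V(r)\lesssim\mu^2$. Parts (b) and (d) of Lemma \ref{ode} now give $|K|\psi^2+(\psi')^2\lesssim\mu$ on $I^*$. This is \eqref{size} for an unmarked window. For a marked cell, integrate $\psi'$ from a point of $I^*$ where $|K|\geq\alpha^2/4$.

In the negative case, Lemma \ref{ode}(c) gives $\psi'\gtrsim\alpha\psi$, and hence the decay of $\psi$. The decay of $\psi'$ follows from the convexity bound $\psi'(r)\leq\alpha\psi(r+1/\alpha)$ for $r\leq r_1-1/\alpha$.
\end{proof}

\subsection{Estimates in a window}

\begin{proposition}\label{shell}
For $2<p<\infty$ and $0\leq\delta\leq1$, the operator $T_Ig=1_{|x|\in I}\,u[g1_{\Omega_I}]$ satisfies
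\begin{align}
 \Nc(p,\delta)&\lesssim(\alpha/\eta)^{\delta-1}\eta^{d\delta-3}&&\hbox{if }\delta\geq\tfrac2{d-1},\label{A}\\
 \Nc(p,\delta)&\lesssim(\alpha/\eta)^{\delta}\eta^{d\delta-3}&&\hbox{if }\delta\geq\tfrac2{d-2}\hbox{ and }\alpha\leq\eta,\label{B}\\
 \Nc(\infty,\delta)&\lesssim(\alpha\eta^{d-1})^\delta.\label{C}
\end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{A}]
If $I$ is unmarked, split the data according to the sign of $K$. For the negative sign, treat the cells of $I$ one at a time. Their values of $\mu$ are comparable, and the exponential factor in Lemma \ref{window} makes the bounds summable. Thus two cases remain: a single cell satisfying \eqref{size}, and an unmarked window with $K\geq\alpha^2/8$.

\emph{Step 1: removing the reflections.} In both cases we write $\psi=\sum_\pm e^{\pm i\Theta}a_\pm$, where
\begin{equation}\label{amp}
 \sup|a_\pm(r_0)|+\int_I\sup|a_\pm'(r)|\dd r\lesssim\mu^{1/2}/\alpha.
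\end{equation}
The suprema are over the support of the data. For a cell take $\Theta=0$ and $a_\pm=\psi/2$. In the other case take
\[
 \Theta(r)=\int_{r_0}^r\sqrt K,\qquad a_\pm=\frac12e^{\mp i\Theta}\Big(\psi\pm\frac{\psi'}{i\sqrt K}\Big).
\]
Then $|a_\pm'|=K'|\psi'|/(4K^{3/2})\lesssim|\Lambda'|\mu^{1/2}\alpha^{-3}$, and \eqref{amp} follows from \eqref{osc}.

Put $z=K(r_0)/\alpha^2$ and $y=\nu/\ell$. Let $b$ be a product of fixed real cut-offs in $z$, $y$ and $\omega$, equal to one on the support of the data. The last two are supported in $[1/2,4]$. The first is supported in $[-3,3]$ for a cell, and in $[1/16,3]$ otherwise. For either sign, define on $|x|\in I$
\[
 \Tc(t)g=r^{-\frac{d-1}2}\sum_\nu\int e^{-i\omega t\pm i\Theta(r)}\,b\,g\dd\omega.
\]
Insert $a_\pm(r)=a_\pm(r_0)+\int_{r_0}^ra_\pm'$ into $u[g]$. By Minkowski's inequality and \eqref{amp},
\begin{equation}\label{reduce}
 \Nc(p,\delta)\lesssim\mu\alpha^{-2}\max_\pm\|\Tc\|^2_{L^2\to L^pL^q}.
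\end{equation}

\emph{Step 2: the phase.} The kernel of $\Tc(t)\Tc(0)^*$ is $(rr')^{-(d-1)/2}\sum_\nu Z_\nu(\gamma)k_\nu$, where
\[
 k_\nu=\alpha^2\int e^{-it\omega+i\Psi}\frac{b^2}{2\omega}\dd z,\qquad\Psi=\pm\big(\Theta(r)-\Theta(r')\big).
\]
In the variables $(z,y)$ we have
\begin{gather*}
 \omega^2=\alpha^2z+m^2-\frac1{4r_0^2}+\frac{\ell^2y^2}{r_0^2},\\
 K(\rho)=\alpha^2z+\big(m^2-V(\rho)\big)+\lambda\big(r_0^{-2}-\rho^{-2}\big).
\end{gather*}
Thus $\partial_z\omega\simeq\alpha^2$ and $\partial_y\omega\simeq\eta^2$. Every derivative of $\omega$ involving $z$ is $O(\alpha^2)$, and every one involving $y$ is $O(\eta^2)$. Moreover
\begin{equation}\label{curv}
 \partial_y^2\omega=\frac{\ell^2}{r_0^2\omega^3}\Big(\alpha^2z+m^2-\frac1{4r_0^2}\Big)\simeq\mu^2\eta^2\qquad\hbox{if }z\geq\tfrac1{16}\hbox{ or }m\geq10\alpha.
\end{equation}
Put $X=0$ for a cell and $X=\alpha|r-r'|$ otherwise. Then $|\partial_z\Psi|\simeq X$, and all derivatives of $\Psi$ are $O(X)$. By \eqref{osc}, for $j\geq1$,
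\begin{equation}\label{psi}
 |\partial_y^j\Psi|\lesssim X\frac{\eta^2|I|}{R\alpha^2}\leq c_0\frac X{\alpha^2}\min\{\alpha^2,\eta^2\}\lesssim c_0\frac X{\alpha^2}\mu^2\eta^2.
\end{equation}
The last step uses $\max\{\mu,\eta\}\simeq1$. No derivative of $V$ enters these estimates.

\emph{Step 3: the kernel.} Put $\tau=\alpha^2|t|$, $T=\eta^2|t|$ and $T_1=\mu^2T$. We claim that
\begin{equation}\label{kernel}
 \Big|\sum_\nu Z_\nu(\gamma)k_\nu\Big|\lesssim\alpha^2\ell^{d-1}(1+T)^{-\frac{d-2}2}(1+T_1)^{-\frac12}.
\end{equation}
For $t=0$ this is trivial. Let $t\neq0$, and let $C_1$ be a large constant independent of $c_0$.

Suppose first that $X/\tau\notin[C_1^{-1},C_1]$. The phase is then nonstationary in $z$. Repeated integration by parts gives
\[
 k_\nu=\alpha^2\int e^{-it\omega}a(z,y)\dd z,\qquad|\partial_y^ja|\lesssim_{j,N}(1+\tau+X)^{-N}.
\]
Here $e^{i\Psi}$ has been absorbed into $a$, which costs only powers of $1+X$. If $T>c_1\ell$, then \eqref{airy} gives $\tau\gtrsim T\ell^{-2/3}\gtrsim T^{1/3}$, and \eqref{kernel} follows directly. If $T\leq c_1\ell$, apply Lemma \ref{scalar} with $\phi=-t\omega$ for each $z$. For $m\geq10\alpha$ the required curvature is \eqref{curv}. For $m<10\alpha$ no curvature is needed, because $T_1\lesssim\tau$.

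Suppose next that $C_1^{-1}\leq X/\tau\leq C_1$. Then $I$ is unmarked and $z\geq1/16$. By \eqref{osc} and \eqref{psi},
\[
 T\leq C_1\eta^2|I|/\alpha\leq C_1c_0\ell,\qquad|\partial_y^j\Psi|\lesssim C_1c_0T_1\quad(j\geq1).
\]
Fix $c_0$ sufficiently small. In view of \eqref{curv}, Lemma \ref{scalar} applies to $\phi=-t\omega+\Psi$ for each $z$. This proves \eqref{kernel}.

\emph{Step 4: conclusion.} At $t=0$ we have $|k_\nu|\lesssim\alpha^2(1+\alpha|r-r'|)^{-2}$. For a cell this is trivial, and otherwise it follows by integration by parts in $z$. Schur's test gives $\|\Tc(t)\|^2_{L^2\to L^2}=\|\Tc(0)\|^2_{L^2\to L^2}\lesssim\alpha$. Since $\mu\lesssim1$, \eqref{kernel} gives
\[
 \|\Tc(t)\Tc(t')^*\|_{L^1\to L^\infty}\lesssim\alpha^2\mu^{-1}\eta^{d-1}(1+\eta^2|t-t'|)^{-\frac{d-1}2}.
\]
We interpolate and apply Young's inequality in time, which is allowed because $(d-1)\delta\geq2>4/p$. This yields
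\[
 \|\Tc\|^2_{L^2\to L^pL^q}\lesssim\alpha\,(\alpha\mu^{-1}\eta^{d-1})^\delta\,\eta^{-4/p}.
\]
Now \eqref{A} follows from \eqref{reduce}, $\mu^{1-\delta}\lesssim1$ and $\eta^{-4/p}\lesssim\eta^{-2}$.
\end{proof}

\begin{proof}[Proof of \eqref{B} and \eqref{C}]
Let $g$ be supported in $\Omega_I$. On $I$ we have
\[
 K(r)=K(r_0)+\big(V(r_0)-V(r)\big)+\lambda(r_0^{-2}-r^{-2}).
\]
Each term is $\alpha^2$ times a bounded function of $r$ times a bounded function of $(\omega,\nu)$. Since $\psi''=-K\psi$, it follows that $\|\partial_r^2w[g]\|_Y\lesssim\alpha^2\sum_{i=1}^3\|w[g_i]\|_Y$ for data with $|g_i|\lesssim|g|$. By \eqref{bern1} with $j=2$, it therefore suffices to estimate $w[g]$ in $L^p_tY$. Conservation of the $L^2$ norm and \eqref{bern2} give \eqref{C}. For \eqref{B} we must prove
\begin{equation}\label{B2}
 \|w[g]\|^2_{L^p_tY}\lesssim\ell^{(d-1)\delta}\eta^{-3}\|g\|^2.
\end{equation}

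Since $\alpha\leq\eta$, we have $|\omega^2-m^2|\lesssim\eta^2$ on $\Omega_I$. After splitting $g$ into $O(1)$ parts, we may assume $|\omega-\omega_0|\leq\kappa$, in the notation of Lemma \ref{operator}. Let $\Ab=\bigoplus_\nu\Ab_\nu$ on $L^2(J\times\Sm^{d-1})$. Let $\Pi$ be the projection onto $\ell\leq\nu<2\ell$ and $|\sqrt\Ab-\omega_0|\leq2\kappa$.

Lemma \ref{operator} is an $L^1_\theta L^2_r\to L^\infty_\theta L^2_r$ estimate on each cap. Interpolate it with the $L^2$ bound, and apply Young's inequality with $(d-2)\delta\geq2>4/p$. The $TT^*$ argument gives
\begin{equation}\label{short}
 \|e^{-it\sqrt\Ab}\Pi f\|^2_{L^p(\mathcal I;Y)}\lesssim\ell^{(d-1)\delta}\eta^{-2}\|f\|_2^2
\end{equation}
on each time interval $\mathcal I$ of length $t_0=c_2R/\eta$.

Take $\zeta\in\mathcal C_0^\infty(1/2,4)$ equal to one on $[1,2]$. Put $v=\zeta(r/R)w[g]$ and $F=(\partial_t^2+\Ab)v$. The function $F$ involves only $\psi'/R$ and $\psi/R^2$. By Plancherel's theorem in $t$ and Lemma \ref{ode}(a),(b),
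\[
 \|v\|^2_{L^2L^2}\lesssim R\eta^{-2}\|g\|^2,\qquad\|F\|^2_{L^2L^2}\lesssim R^{-1}\|g\|^2.
\]
On the Fourier side in time, $(\sqrt\Ab-\omega)\hat v=(\sqrt\Ab+\omega)^{-1}\hat F$. Hence $(i\partial_t-\sqrt\Ab)\Pi v$ has $L^2L^2$ norm at most $\|F\|_{L^2L^2}$. Apply Duhamel's formula and \eqref{short} on consecutive intervals of length $t_0$, averaging over the initial time in each. Summing the squares gives
\[
 \|\Pi v\|^2_{L^p_tY}\lesssim\ell^{(d-1)\delta}\eta^{-2}\big(t_0^{-1}\|v\|^2_{L^2L^2}+t_0\|F\|^2_{L^2L^2}\big)\lesssim\ell^{(d-1)\delta}\eta^{-3}\|g\|^2.
\]
The remaining part satisfies
\[
 \|v-\Pi v\|^2_{L^2L^2}\lesssim\kappa^{-2}\|F\|^2_{L^2L^2}\lesssim\eta^{-3}\ell^{-1}\|g\|^2.
\]
Bernstein's inequality in time and \eqref{bern2} complete the proof of \eqref{B2}.
\end{proof}

\begin{corollary}\label{gain}
For each admissible pair there is $\epsilon>0$ with $\|T_I\|_{L^2\to L^pL^q}\lesssim(\alpha\eta)^\epsilon$.
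\end{corollary}

\begin{proof}
By \eqref{C} and Lemma \ref{interp}, it suffices to show $\Nc(p,\delta)\lesssim1$ for $2<p<\infty$ at $\delta=1$ and at $\delta=3/d$. Estimate \eqref{A} does this if $\delta=1$, which settles $d=3$. It also does so if $\alpha\geq\eta$.

Let $\alpha\leq\eta$ and $\delta=3/d$. For $d\geq6$ use \eqref{B}. For $d=4,5$ interpolate \eqref{A} at $\delta=2/(d-1)$ with \eqref{B} at $\delta=2/(d-2)$. The weights are $(3/4,1/4)$ for $d=4$ and $(2/5,3/5)$ for $d=5$. The resulting bounds are $1$ and $(\alpha/\eta)^{1/5}$ respectively.
\end{proof}

\section{Proof of the Strichartz estimates}

\begin{proof}[Proof of Proposition \ref{unit}]
We split $\Rm^d$ into $B_{\ell_0}$ and the shells $\mathcal A_R=\{R\leq|x|<2R\}$, with $R\geq\ell_0$ dyadic. On $\mathcal A_R$ we separate the ranges $\nu\geq16R$, $\nu<\ell_0$ and $\ell_0\leq\nu<16R$. Since $p,q\geq2$, functions with disjoint spatial supports satisfy
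\begin{equation}\label{disjoint}
 \Big\|\sum_jF_j\Big\|^2_{L^pL^q}\leq\sum_j\|F_j\|^2_{L^pL^q}.
\end{equation}

\emph{The central ball and the range $\nu\geq16R$.} Because $V\geq0$, the kernel of $(1+\Hb)^{-d}$ is dominated by that of $(1-\Delta)^{-d}$. With $\tilde g=(1+\omega^2)^dg$, this gives
\begin{equation}\label{local}
 |u[g](t,x)|\lesssim\int e^{-|x-y|/2}|u[\tilde g](t,y)|\dd y.
\end{equation}
The bound $|\psi|\leq2r$ implies $\|\langle x\rangle^{-2}u[\tilde g]\|_{L^2L^2}\lesssim\|g\|$. Together with Bernstein's inequality in time, this controls $u[g]$ on $B_{\ell_0}$.

If $\nu\geq16R$, then $-K\gtrsim\nu^2/R^2$ on $(0,3R]$. Lemma \ref{ode}(c) gives $\int_0^{3R}\psi^2\lesssim(R/\nu)^3$. Split \eqref{local} at $|y|=3R$ to obtain
\[
 \|u[g1_{\nu\geq16R}]\|^2_{L^pL^q(\mathcal A_R)}\lesssim\|(R/\nu)^{3/2}g1_{\nu\geq16R}\|^2+e^{-cR}\|g\|^2.
\]
The sum over $R$ is $O(\|g\|^2)$, and \eqref{disjoint} applies.

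\emph{The range $\nu<\ell_0$.} Consider $g\mapsto1_{\mathcal A_R}u[g1_{\nu<\ell_0}]$. Use \eqref{bern2} and \eqref{bern1} with $\alpha=1/R$ and $j=1$. By Lemma \ref{ode}(b) and Bernstein's inequality in time, $\Nc(p,\delta)\lesssim R^{3-d\delta}$ for all $p\geq2$. Taking $\alpha=1$ instead and using $\|w\|_2+\|w_r\|_2\lesssim\|g\|$, we get $\Nc(\infty,\delta)\lesssim R^{-(d-1)\delta}$. By Lemma \ref{interp} the norm for an admissible pair is $O(R^{-\epsilon})$, which is summable.

\emph{The range $\ell_0\leq\nu<16R$.} Split it into dyadic blocks $\ell\leq\nu<2\ell$, and put $\eta=\ell/R\leq8$. Under the integral defining $u[g]$, insert
\[
 1_{[R,2R)}(r)=1_{[R,2R)\setminus S_2}(r)+\sum_{\alpha\leq2}1_{S_\alpha\setminus S_{\alpha/2}}(r).
\]
Each cut-off on the right is a linear combination of at most four functions $1_{\rho(\omega,\nu)\leq r}$ of the kind allowed in Lemma \ref{ck}.

For the first term, define $\rho_0(\omega,\nu)$ by $K(\rho_0)=-4$. Since $K\leq4$, the set $[R,2R)\setminus S_2$ lies in $\{r\leq\rho_0+1/2\}$. We may thus replace $\psi$ by a smooth truncation that agrees with it for $r\leq\rho_0+1$ and vanishes for $r\geq\rho_0+2$. By Lemma \ref{ode}(b),(c), the truncation has $H^1(0,\infty)$ norm $O(1)$. The three Bernstein inequalities and Lemma \ref{ck} bound this term by $\eta^{(d-1)\delta/2}\|g1_{\ell\leq\nu<2\ell}\|$.

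For the term with index $\alpha$, restrict $|x|$ to a window $I$. Only $g1_{\Omega_I}$ contributes there. Corollary \ref{gain} and Lemma \ref{ck} give the bound $(\alpha\eta)^\epsilon\|g1_{\Omega_I}\|$.

Now fix $\eta$ and $\alpha$, and sum over $R$ and $I$ with $\ell=\eta R$. The spatial supports are disjoint, and different $R$ use disjoint ranges of $\nu$. By \eqref{disjoint} and \eqref{overlap}, the sum has norm $O((\alpha\eta)^\epsilon\|g\|)$. In the same way, the first terms add up to $O(\eta^{(d-1)\delta/2}\|g\|)$. These bounds are summable over dyadic $\alpha\leq2$ and $\eta\leq8$. This proves Proposition \ref{unit}, and with it Theorem \ref{main}.
\end{proof}

\section{Sharpness of the range}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\chi\in\mathcal C_0^\infty(1/2,2)$ equal to one near $1$, and put
\[
 \mathcal C(V)=\sup\Big\{\sigma^{-s}\big\|e^{-it\sqrt\Hb}\chi(\sqrt\Hb/\sigma)f\big\|_{L^pL^q}:\ \sigma>0,\ f\hbox{ radial},\ \|f\|_2=1\Big\}.
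\]
This quantity is invariant under scaling and lower semicontinuous under strong resolvent convergence. It is finite if \eqref{str} holds for radial data.

\emph{One step.} Let $V=M^21_{B_1}$ with $M$ large. Let $\phi$ be the normalized first Dirichlet eigenfunction of $B_1$, with eigenvalue $\lambda_1$, and put $\omega^2=M^2+\lambda_1$. Continue $\phi=r^{-(d-1)/2}w(r)$ to a radial solution of $(-\Delta+V)\phi=\omega^2\phi$ on $\Rm^d$.

For $r>1$ we have $w''+Kw=0$ with $K\simeq M^2$ nondecreasing. Hence $w^2+(w')^2/K$ is nonincreasing. Since $w(1)=0$, we get $M|w|+|w'|\lesssim1$ for $r>1$. Let $f$ be $\phi$ cut off smoothly at $r\simeq M^2$. Then $\|f\|_2\simeq1$ and $\|(\Hb-\omega^2)f\|_2\lesssim M^{-1}$, so $\|(\sqrt\Hb-\omega)f\|_2\lesssim M^{-2}$. Consequently
\[
 \big\|e^{-it\sqrt\Hb}\chi(\sqrt\Hb/M)f-e^{-it\omega}f\big\|_2\lesssim(1+|t|)M^{-2}.
\]
The first function therefore has $L^q(B_1)$ norm $\gtrsim1$ for $|t|\leq cM^2$. It follows that
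\[
 \mathcal C(M^21_{B_1})\gtrsim M^{2/p-s}=M^{3/p+d/q-d/2}\to\infty.
\]
By lower semicontinuity, for each $n$ there is a smooth repulsive $W_n$ with compact support, constant near zero, such that $\mathcal C(W_n)>n$.

\emph{Infinitely many steps.} Set $V_0=e^{-|x|^2}/2$ and $V_n=V_{n-1}+R_n^{-2}W_n(\cdot/R_n)$. As $R\to\infty$, the nonnegative functions $R^2V_{n-1}(R\cdot)$ tend to zero locally uniformly away from the origin. Since $\mathcal C_0^\infty(\Rm^d\setminus\{0\})$ is dense in $H^1$, the operators with potential $R^2V_{n-1}(R\cdot)+W_n$ converge to $-\Delta+W_n$ in the strong resolvent sense. By scaling, $\mathcal C(V_n)>n$ for large $R_n$.

Since $\beta<2$, we may also require that $V_n-V_{n-1}$ be constant on $B_n$ and at most $\epsilon_n\langle x\rangle^{-\beta}$, for any prescribed $\epsilon_n>0$. Choose the $\epsilon_n$ successively so small that $\sum\epsilon_n\leq1/2$ and each inequality $\mathcal C>n$ survives all later additions. Then $V=\lim V_n$ has the required properties, and $\mathcal C(V)=\infty$.
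\end{proof}

\section{The energy-critical equation}

In this section we prove Theorem \ref{nlw}, and constants may depend on $V$. Corollary \ref{energy} gives the usual local theory. There is a unique maximal solution, its energy $E$ is conserved, and it continues as long as its $L^5L^{10}$ norm is finite. On each time interval, and for each pair in Corollary \ref{energy},
\begin{equation}\label{all}
 \|u\|_{L^pL^q}\lesssim E^{1/2}+\|u\|^5_{L^5L^{10}}.
\end{equation}

\subsection{Global existence}

We regard $Vu$ as an error term in the equation without potential. Solutions of that equation with energy at most $E$ are global, and their $L^5L^{10}$ norms are bounded in terms of $E$ \cite{BG}.

Choose $a\in(0,1/2)$ with $\kappa-a<3/2$. Free linear waves satisfy the local energy estimate $\||x|^{-a}v_t\|_{L^2(\Rm\times B_1)}\lesssim\|\nabla_{t,x}v(0)\|_2$. By duality and \cite{CK}, a source $F$ supported in $B_1$ contributes $O(\||x|^aF\|_{L^2L^2})$ to the energy and $L^5L^{10}$ norms of a free wave.

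Take $(p,q)$ as in \eqref{all}, with $p$ close to $2$ and hence $q$ large. On an interval of length $T$, H\"older's inequality gives
\[
 \||x|^aVu1_{B_1}\|_{L^2L^2}+\|Vu1_{|x|\geq1}\|_{L^1L^2}\lesssim T^{\frac12-\frac1p}\|u\|_{L^pL^q}+TE^{1/2}.
\]
The standard stability argument subdivides time so that the solution without potential has small $L^5L^{10}$ norm on each piece. It shows that $\|u\|_{L^5L^{10}}\leq C(E)$ whenever the left side above is at most some $\epsilon(E)>0$. By \eqref{all} and continuity, this holds for all $T\leq T(E)$. Hence $u$ is global.

\subsection{Inward energy and scattering}

Put $w=ru$. With all integrals taken over $\Sm^2$, define
\begin{gather*}
 e'=\int\Big(\frac{|\nabla_\theta w|^2}{r^2}+Vw^2+\frac{w^6}{3r^4}\Big),\qquad M=\int\Big(\frac{|\nabla_\theta w|^2}{r^3}-\frac{V'}2w^2+\frac{2w^6}{3r^5}\Big),\\
 k=\int(w_t^2+w_r^2),\qquad j=\int w_tw_r,\qquad e_-=\tfrac12(k+e')+j.
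\end{gather*}
Then $E=\frac12\int_0^\infty(k+e')\dd r$. The inward energy $E_-(t)=\int_0^\infty e_-\dd r$ satisfies $6E_-(t)\geq\|u(t)\|_6^6$. For $r>0$, in the sense of distributions,
\begin{equation}\label{flux}
 \partial_tj=\tfrac12\partial_r(k-e')-M,\qquad\partial_te_-=\tfrac12\partial_r(k+2j-e')-M.
\end{equation}
These identities are justified by mollification, since $\Box u\in L^1_{\rm loc}L^2_{\rm loc}$ away from $x=0$.

Test the first identity with $a_\rho=\min\{r/\rho,1\}$. The error from cutting off $r<\epsilon$ is controlled by the energy in that region, so it tends to zero. Using $e'\leq rM+\int_{\Sm^2}Vw^2$, we obtain
\begin{equation}\label{mor}
 \Big[\int_0^\infty a_\rho j\dd r\Big]_{t_1}^{t_2}+\frac1{2\rho}\int_{t_1}^{t_2}\!\!\int_0^\rho k+\frac12\int_{t_1}^{t_2}\!\!\int_0^\infty a_\rho M\leq\frac1{2\rho}\int_{t_1}^{t_2}\!\!\int_{B_\rho}Vu^2.
\end{equation}
For small $\rho$, the right side is $O(\rho^{2-\kappa-6/q}\int_{t_1}^{t_2}\|u\|_q^2\dd t)$. By \eqref{all} with $q$ large, it tends to zero as $\rho\to0$. Thus $E_-$ is nonincreasing and $\iint M\leq4E$.

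In particular $\iint u^6/|x|<\infty$. Since $V\in L^{3/2}_{\rm loc}$, the mean of $\int_{B_\rho}Vu^2$ over $0<t<T$ tends to zero as $T\to\infty$, for each fixed $\rho$. By \eqref{mor}, the same is true of $\int_0^\rho e_-\dd r$. Since $k+2j\geq0$, the second identity in \eqref{flux} gives, for almost every $\rho$ and all $t>0$,
\[
 \int_\rho^\infty e_-(r,t)\dd r\leq\int_\rho^\infty e_-(r,0)\dd r+\frac12\int_0^\infty e'(\rho,t')\dd t'.
\]
Averaging in $t$, we find that $\lim_{t\to\infty}E_-(t)$ is at most the right side.

Now $\min\{|V'|/V,1/r\}\,e'\leq2M$. By \eqref{mild} and $\iint M<\infty$, the right side has essential lower limit zero as $\rho\to\infty$. Hence $E_-(t)\to0$, and so $\|u(t)\|_6\to0$.

Finally, Corollary \ref{energy} gives, on every interval $[t_0,T]$,
\[
 \|u\|_{L^4L^{12}}\lesssim E^{1/2}+\|u\|_{L^\infty L^6}\|u\|^4_{L^4L^{12}}.
\]
For large $t_0$, a continuity argument yields $u\in L^4([t_0,\infty);L^{12})$. Therefore $u^5\in L^1([0,\infty);L^2)$, and Duhamel's formula provides $u^+$. The negative time direction is the same. This proves Theorem \ref{nlw}. \qed

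\end{document}
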